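\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\hP}{\widehat{\mathcal P}}
\newcommand{\bG}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Uniserial categories without heredity or Serre duality}
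\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Roosmalen classified the hereditary uniserial categories with Serre duality over an algebraically closed field. We classify all Hom-finite uniserial abelian categories over an arbitrary field, assuming neither heredity, Serre duality nor finite length. In fact, we only need that the endomorphism rings of the indecomposable objects are local with nilpotent radical. A complete invariant is given by a family of intervals in a linear or periodic order, together with a system of coefficient rings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $k$ be a commutative ring. All categories are essentially small and $k$-linear. A nonzero object of an abelian category is \emph{uniserial} if its subobjects form a chain, and the category is \emph{uniserial} if every object is a finite direct sum of uniserial objects. The study of uniserial length categories goes back to Amdal and Ringdal \cite{AR} and Gabriel \cite{Gabriel}. Van Roosmalen allowed objects of infinite length and proved the following.

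\begin{theorem}[{\cite[Theorem 1.2]{vR}}]\label{thm:vR}
Over an algebraically closed field, a connected Ext-finite hereditary uniserial category with Serre duality is a tube, a big tube, or the category of finitely presented and cofinitely presented representations of a locally discrete linear order having both extremal elements or neither.
\end{theorem}

We remove heredity, Serre duality and the hypothesis on $k$. We also weaken Ext-finiteness to the following condition.
\begin{itemize}
\item[(F)] The endomorphism ring of every uniserial object is local with nilpotent radical.
\end{itemize}
It holds in every Hom-finite category and, with $k=\bZ$, in every length category.

The combinatorial part of the answer is a \emph{Kupisch datum} $\cK$. This is a linearly ordered set $L$ with a connected family $I$ of intervals that is closed under subintervals. The datum is either \emph{linear}, or \emph{cyclic}, in which case it also comes with a period $T\colon L\to L$. Our main result is the following (Theorem \ref{thm:classification} below).

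\begin{theorem}\label{thm:main}
A connected uniserial abelian category satisfying \textup{(F)} is equivalent to a category $\cU(\cK,\fc)$ of interval modules, where either
\begin{enumerate}
\item $\cK$ is linear and $\fc$ is a division algebra, or
\item $\cK$ is cyclic and $\fc$ consists of a triple, of length equal to the depth of $\cK$, together with a lift of this triple for each block of $\cK$, compatibly with the period.
\end{enumerate}
Every such pair $(\cK,\fc)$ occurs, and two pairs give equivalent categories if and only if they are isomorphic.
\end{theorem}

The definitions are in \S\ref{sec:prelim} and \S\ref{sec:models}. A triple of infinite length is a complete, possibly noncommutative, discrete valuation ring. A triple of finite length is a truncated version of one, and a lift extends the truncation by one step. Over a perfect field the lifts carry no information (Corollary \ref{cor:perfect}), and we obtain the following.

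\begin{corollary}\label{cor:intro}
Over a perfect field, the connected Hom-finite uniserial categories are classified by a Kupisch datum, a finite dimensional division algebra $D$ and, in the cyclic case, an outer automorphism of $D$. Over an algebraically closed field, the Kupisch datum alone is a complete invariant.
\end{corollary}

The category is hereditary exactly when $I$ contains every interval (Corollary \ref{cor:hereditary}), and Theorem \ref{thm:vR} lies within this case. Over a field $k$, every Hom-finite uniserial category is a full subcategory of a hereditary one if and only if $k$ is perfect (Corollary \ref{cor:embedding} and Example \ref{ex:imperfect}). Condition (F) is necessary for a description by a Kupisch datum (Remark \ref{rem:sharp}). We do not classify the uniserial categories that violate it.

For module categories of artinian serial rings, results of this kind are classical: see Kupisch \cite{Ku1,Ku2} and the description by skew matrix rings in \cite{BO}. Our matrix model follows that pattern, and we claim no novelty in that case. For length categories see also \cite{KV}. Beyond finite length, the closest work other than \cite{vR} is that of Rock and Zhu \cite{RZ}. They construct categories of representations of the real line and the circle from Kupisch functions, and compare these categories with each other. Theorem \ref{thm:main} starts instead from an abstract category and proves that it has an interval model. Our triples are a noncommutative form of those of Deligne \cite{Deligne}.

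The proof has three steps. We first build $L$ out of the germs of uniserial objects, which replace the simple objects used in \cite{vR}; as there, we pass through finite subsets (Proposition \ref{prop:marking}). We then construct projective covers as pro-objects, and recover the category from the morphisms between them (Proposition \ref{prop:morita}). Finally, we choose multiplicative generators for these morphisms and read off the coefficients (\S\ref{sec:frames}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
Rings are $k$-algebras, bimodules are $k$-central and functors are $k$-linear. A nonzero uniserial category is \emph{connected} if any two uniserial objects are joined by a zigzag of nonzero morphisms between uniserial objects. Every uniserial category is a direct sum of connected ones. An abelian category is \emph{hereditary} if the Yoneda groups $\Ext^2$ vanish, or equivalently if each $\Ext^1(X,-)$ preserves epimorphisms.

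In a small category $\cP$ we write products as $\cP(a,b)\times\cP(b,c)\to\cP(a,c)$. A $\cP$-module $N$ has actions $N(a)\times\cP(a,b)\to N(b)$. A module is \emph{coherent} if it is finitely generated and its finitely generated submodules are finitely presented. Coherent modules are closed under kernels, cokernels and finite direct sums \cite[\S1]{Herzog}.

\subsection{Kupisch data}

\begin{definition}
A \emph{linear Kupisch datum} is a linearly ordered set $L$ with at least two elements, together with a set $I$ of pairs $(a,b)$, $a<b$, such that:
\begin{itemize}
\item[(K1)] if $(a,b)\in I$ and $a\le a'<b'\le b$, then $(a',b')\in I$;
\item[(K2)] for all $a<b$ there are $a=a_0<\dots<a_l=b$ with all $(a_{i-1},a_i)\in I$;
\item[(K3)] if $c$ is neither least nor greatest in $L$, then $a<c<b$ for some $(a,b)\in I$.
\end{itemize}
A \emph{cyclic Kupisch datum} has in addition an order automorphism $T$ of $(L,I)$ such that, for all $a,b$, we have $b<T^na$ for some $n\ge0$. Isomorphisms of data preserve all of this structure.
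\end{definition}

We write $\bar a$ for the $T$-orbit of $a$, and $L^\circ$ for $L$ without its greatest element, if there is one. In the linear case orbits are singletons, and $T^nb$ for $n\geq1$ is read as a symbol lying beyond all of $L$.

Write $a\preceq b$ if $a\le b$ and $(a,c)\in I$ for some $c>b$. For $n\ge1$, write $a\preceq_n b$ if $a\le b$ and $a\preceq T^{n-1}b$. These relations pass to subintervals. Hence a \emph{$\preceq_n$-chain} $a_0\preceq_n\dots\preceq_n a_l$, with $l\geq1$, can be refined by inserting points, and can be restricted to any subinterval.

Any $a\le b$ in $L^\circ$ are joined by a $\preceq_1$-chain. Indeed, by (K2) we may assume $(a,b)\in I$. Then (K3) and (K1) give $(x,y)\in I$ with $a\le x<b<y$, so that $a\preceq x\preceq b$.

Let $\cK$ be cyclic. Its \emph{depth} $r\in\{1,2,\dots,\infty\}$ is the supremum of the $n$ for which some $a$ is joined to $Ta$ by a $\preceq_n$-chain. If $r=\infty$, then $I$ contains all pairs, and we let $\preceq_\infty$ be $\le$. By translating and restricting chains, we see that any $a\le b$ are joined by a $\preceq_r$-chain. In particular, $a\preceq_r a$ for all $a$.

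If $r<\infty$, then being joined by a $\preceq_{r+1}$-chain is an equivalence relation on $\{a: a\preceq_{r+1}a\}$. We call its classes \emph{blocks}. A block is convex in $L$ and never contains both $a$ and $Ta$. By definition,
\begin{equation}\label{eq:block}
a\le b\ \text{ and }\ a\preceq T^rb\quad\Longrightarrow\quad a,b\text{ lie in a common block.}
\end{equation}
If $r=\infty$ there are no blocks. In the linear case we put $r=1$, and again there are no blocks.

A \emph{fundamental domain} of a cyclic datum is a convex set $V$ of orbit representatives that contains every block it meets. One always exists. Fix a block, or a single point if there are no blocks. Let $W$ be the set of elements greater than or equal to one of its members, and take $V=W\setminus TW$.

\subsection{Triples and lifts}
A \emph{chain ring of length} $n\in\{1,2,\dots,\infty\}$ is a local ring $Q$ with radical $J=Qt=tQ$, such that $Q=\varprojlim Q/J^i$, and $J^i\neq0$ exactly for $i<n$. We put $J^\infty=0$. Length $1$ gives the division algebras, and length $\infty$ gives the complete discrete valuation rings.

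\begin{definition}
A \emph{triple of length $r$} is a chain ring $Q$ of length $r$, a $Q$-bimodule $M$ having an element $m$ that is a basis on both sides, and a bimodule map $\mu\colon M\to Q$ with image $J$, such that $\mu(x)y=x\mu(y)$ for all $x,y\in M$.

For $r<\infty$, a \emph{lift} of the triple is a chain ring $R$ of length $r+1$, a surjective homomorphism $\pi\colon R\to Q$, and an isomorphism of $R$-bimodules $\iota\colon M\to\rad R$ with $\pi\iota=\mu$. Isomorphisms of lifts commute with $\pi$ and $\iota$.
\end{definition}

Choose $m$, put $t=\mu(m)$, and define an automorphism $\sigma$ of $Q$ by $mq=\sigma(q)m$. The conditions on a triple then say that
\[J=Qt,\qquad tq=\sigma(q)t,\qquad \sigma(t)=t.\]
If $r=\infty$, then $\mu$ identifies $M$ with $J$, so the triple is determined by $Q$.

The rule $\sigma(qm)=\sigma(q)m$ extends $\sigma$ to an automorphism of the triple. The \emph{twist} of a lift $(R,\pi,\iota)$ is $(R,\sigma\pi,\iota\sigma^{-1})$. Changing $m$ composes $\sigma$ with conjugation by a unit of $Q$. Units lift to $R$, so the twist is well defined up to isomorphism.

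\begin{definition}
A \emph{coefficient system} $\fc$ for a linear datum is a division algebra. For a cyclic datum of depth $r$, it is a triple of length $r$ together with a lift $(R_C,\pi_C,\iota_C)$ for each block $C$, such that the lift at $TC$ is isomorphic to the twist of the lift at $C$.

Two pairs $(\cK,\fc)$ and $(\cK',\fc')$ are \emph{isomorphic} if there are an isomorphism $f\colon\cK\to\cK'$ and an isomorphism of the division algebras or triples, under which the lift at each $C$ becomes isomorphic to the lift at $fC$.
\end{definition}

Thus the lifts can be chosen freely on the blocks in a fundamental domain, and these choices determine the others.

\section{Interval categories}\label{sec:models}

\subsection{Nakayama categories}

\begin{definition}
A \emph{Nakayama category} on $\cK$ is a category $\cP$ with objects $\bar a$, $a\in L^\circ$, in which every nonzero element of $\cP(\bar a,\bar b)$ has a \emph{type}. The type is a pair $(a,b)$ of representatives with $a\preceq b$, taken up to simultaneous translation. For $a\le b$, let $H(a,b)$ consist of $0$ and the elements of types $(a,T^nb)$, $n\ge0$. Put $R_a=H(a,a)=\cP(\bar a,\bar a)$. We require the following.
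\begin{itemize}
\item[(N1)] Every pair $a\preceq b$ occurs as a type.
\item[(N2)] If $x,y$ have types $(a,b),(b,c)$, then $xy$ has type $(a,c)$ if $a\preceq c$, and is zero otherwise.
\item[(N3)] If $x$ has type $(a,b)$, then $H(a,b)=R_ax=xR_b$.
\item[(N4)] $\cP(\bar a,\bar b)$ is complete for the filtration by the subgroups $H(a,T^nb)$.
\end{itemize}
An isomorphism of pairs $(\cK,\cP)$ is an isomorphism of data together with an isomorphism of categories that is compatible with objects and types.
\end{definition}

We put $G_n(a,b)=H(a,b)/H(a,T^nb)$ and $G_\infty(a,b)=H(a,b)$.

\begin{lemma}\label{lem:basic}
Let $\cP$ be a Nakayama category.
\begin{enumerate}
\item If $x$ has type $(a,b)$, then $H(a,c)=xH(b,c)$ for $c\ge b$, and $H(z,b)=H(z,a)x$ for $z\le a$.
\item $R_a$ is a chain ring, and its radical $J_a$ satisfies $J_a^n=H(a,T^na)$.
\item If $a\preceq_n b$, then the class of any element of type $(a,b)$ is a basis of $G_n(a,b)$, both over $R_a/J_a^n$ and over $R_b/J_b^n$.
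\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a\preceq c$, choose $y$ of type $(b,c)$. Then $H(a,c)=xyR_c=xH(b,c)$. Otherwise both sides vanish. The other equality is symmetric.

(2) By (N3) the elements of type $(a,a)$ are units. The remaining elements form the ideal $H(a,Ta)$. Now use (1) and (N4).

(3) The element generates by (N3), and (N2) determines its annihilators.
\end{proof}

\subsection{Construction from a coefficient system}\label{sub:construction}
For a linear datum and a division algebra $D$, let $\cP(a,b)$ be $D$ if $a\preceq b$ and $0$ otherwise. Products are induced by multiplication in $D$.

For a cyclic datum, choose a fundamental domain $V$. For $a,b\in V$ put
\[\hP(a,b)=\begin{cases}R_C&\text{if $a\le b$ and both lie in the block $C$},\\ Q&\text{if $a\le b$ and they lie in no common block},\\ M&\text{if $a>b$}.\end{cases}\]
We define the product of a whole sequence $x_i\in\hP(a_{i-1},a_i)$, $1\le i\le l$. Let $d$ be the number of indices with $a_{i-1}>a_i$.
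\begin{itemize}
\item If $d=0$ and $a_0,a_l$ lie in a block $C$, then all the $a_i$ do. Multiply in $R_C$.
\item Otherwise, apply the maps $\pi_C$ to the factors lying in rings $R_C$, and tensor over $Q$. This gives an element of $M^{\otimes d}$, which is the product if $d=0$.
\item If $d\geq1$, apply $\mu$ to any $d-1$ tensor factors to obtain an element of $M$; the choice of factors does not matter. If $a_0\le a_l$, then finally apply $\iota_C$ when $a_0,a_l$ lie in a block $C$, and $\mu$ when they do not.
\end{itemize}
Since $\pi_C\iota_C=\mu$ and $\iota_C$ is a bimodule map, the result is unchanged if we first multiply two adjacent factors. So $\hP$ is a category.

The \emph{order} of a nonzero element of $Q$, $R_C$ or $M$ is the largest $n$ such that it lies in $J^n$, $(\rad R_C)^n$ or $J^nM$, respectively. An element of order $n$ in $\hP(a,b)$ is given type $(a,T^nb)$ if $a\le b$, and type $(a,T^{n+1}b)$ if $a>b$. The types that occur are the pairs $(a,b')$ with $a\le b'<T^ra$, and the pairs $(a,T^rb)$ with $a\le b$ in a common block. (All pairs occur if $r=\infty$.) By \eqref{eq:block} they include every pair $a\preceq b'$.

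Orders add under multiplication, are preserved by $\pi_C$, and are raised by one by $\mu$ and $\iota_C$. In each case the result is zero when the target has no element of that order. Hence (N1)--(N4) hold in $\hP$ with $\preceq$ replaced by this larger set of pairs. Since $\preceq$ passes to subintervals, the elements whose type does not satisfy $\preceq$ form an ideal together with $0$. The quotient is a Nakayama category on $\cK$. We denote it by $\cP(\cK,\fc,V)$, where $V$ is to be ignored in the linear case.

\subsection{Description of the interval modules}
Let $\cP$ be a Nakayama category. For $(a,b)\in I$, let $E(a,b)$ be the quotient of $\cP(\bar a,-)$ by the submodule consisting of $0$ and the elements of types $(a,c)$, $c\ge b$. Let $\cU(\cP)\subseteq\Mod\cP$ be the full subcategory of finite direct sums of these modules. We put
\[\cU(\cK,\fc)=\cU(\cP(\cK,\fc,V)).\]
Proposition \ref{prop:coefficients} will show that this does not depend on $V$, up to equivalence.

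\begin{definition}
A \emph{marking} of a uniserial category by $\cK$ is a bijection $(a,b)\mapsto X(a,b)$ from the orbits in $I$ to the isomorphism classes of uniserial objects, with the following property. The subobjects of $X(a,b)$ are in order-reversing bijection with the elements $c\in[a,b]$, and the \emph{subobject at $c$} is isomorphic to $X(c,b)$ with quotient $X(a,c)$. Here $X(c,c)=0$.
\end{definition}

The next lemma is the theorem of Drozd and Warfield on serial rings \cite{Drozd,Warfield}, in our setting.

\begin{lemma}\label{lem:fp}
The module $\cP(\bar a,-)$ is uniserial. Every finitely presented $\cP$-module is a finite direct sum of modules $\cP(\bar a,-)/x\cP$, where $x$ is a morphism.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:basic}(1). For the second, order the types by inclusion of intervals up to translation. This is a partial order, since no interval properly contains one of its translates. In a nonzero presentation matrix, choose a nonzero entry of minimal type. Types in the same row or the same column are comparable. By Lemma \ref{lem:basic}(1), column and row operations therefore clear the rest of the row and column of this entry. Induction diagonalizes the matrix.
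\end{proof}

\begin{proposition}\label{prop:model}
The category $\cU(\cP)$ is closed under kernels and cokernels in $\Mod\cP$. It is a connected uniserial category satisfying \textup{(F)}, and the modules $E(a,b)$ define a marking by $\cK$.
\end{proposition}

\begin{proof}
The submodule defining $E(a,b)$ is generated by an element of type $(a,b)$ if $a\preceq b$, and is zero otherwise. So $E(a,b)$ is finitely presented. Its nonzero finitely generated submodules are generated by single elements, of types $(a,c)$ with $a\le c<b$. By (N2), such a submodule is isomorphic to $E(c,b)$, with quotient $E(a,c)$. Thus $E(a,b)$ is coherent.

By Lemma \ref{lem:fp}, the kernel and cokernel of a morphism in $\cU(\cP)$ are finite sums of finitely presented uniserial modules. A uniserial submodule of a finite direct sum embeds in one of the summands, since the kernels of the projections form a chain with zero intersection. Dually, a uniserial quotient is a quotient of one of the summands. Hence the kernel and cokernel lie in $\cU(\cP)$.

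We have $\End E(a,b)=R_a/J_a^n$, where $n$ is the number of representatives of $\bar a$ in $[a,b)$. This gives (F). The simple top of the $\cP$-module $E(a,b)$ determines $\bar a$. By (F), $E(a,b)$ is not isomorphic to any of its proper quotients. So we have a marking.

Finally, for $a\le c<d\le b$ there are nonzero maps $E(a,b)\to E(a,d)\leftarrow E(c,d)$. Hence overlapping intervals lie in the same component, and connectedness follows from (K2) and (K3).
\end{proof}

\section{Some properties of uniserial categories}

In this section, $\cA$ is a connected uniserial category satisfying (F). These hypotheses are self-dual.

\subsection{Comparing uniserial objects}
The first lemma is \cite[Proposition 6.5]{vR}, with the compatibility of the maps made explicit. The argument for part (2) of the second lemma is familiar from \cite{Facchini}.

\begin{lemma}\label{lem:compare}
Let $p\colon X\to Z$ and $q\colon Y\to Z$ be epimorphisms between uniserial objects. Then $p=qf$ for an epimorphism $f$, or $q=pg$ for an epimorphism $g$.
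\end{lemma}

\begin{proof}
The pullback of $p$ and $q$ maps onto $Z$, so one of its uniserial summands $K$ does. The image of $K$ in $X$ is not contained in $\ker p$. It therefore contains $\ker p$, and so equals $X$. Likewise $K$ maps onto $Y$. Now compare the kernels of $K\to X$ and $K\to Y$.
\end{proof}

\begin{lemma}\label{lem:endo}
Let $X,Y$ be uniserial.
\begin{enumerate}
\item Every monomorphism or epimorphism $X\to X$ is invertible. Distinct subobjects of $X$ are not isomorphic, and neither are distinct quotients.
\item If there are a monomorphism $j$ and an epimorphism $g$ from $X$ to $Y$, then both are invertible.
\item If there is an epimorphism $X\to Y$, then the first alternative holds in Lemma \ref{lem:compare}.
\item Every morphism $f\colon U\to X$ from a subobject $U\subseteq X$ extends to an endomorphism of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because a noninvertible endomorphism is nilpotent.

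For (2), suppose that neither map is invertible. Then $\ker(j+g)\cap\ker g=0$ and $\im(j+g)+\im j=Y$, so $j+g$ is invertible. Thus $X\cong Y$ in any case, and (1) applies.

In (3), an epimorphism $Y\to X$ is invertible by (1).

For (4), assume $f\ne0$ and put $K=\ker f$. Apply the dual of Lemma \ref{lem:compare} to the embeddings of $U/K$ in $X/K$ and in $X$. We obtain a compatible monomorphism $X/K\to X$, or a compatible monomorphism $X\to X/K$. The latter is invertible by (2). In both cases $f$ extends.
\end{proof}

\subsection{An ordering on the set of points}
Two uniserial objects have the same \emph{top germ} if they have a common nonzero quotient, and the same \emph{bottom germ} if they have a common nonzero subobject. These are equivalence relations. Whenever $0\ne U\subsetneq X$ with $X$ uniserial, we say that the top germ of $U$ is \emph{linked} to the bottom germ of $X/U$.

Each germ is linked to at most one other. Indeed, suppose that $U\subsetneq X$ and $U'\subsetneq X'$ have the same top germ. After factoring out the kernels of maps onto a common quotient, we may assume $U=U'$. By the dual of Lemma \ref{lem:compare}, one of $X,X'$ embeds in the other over $U$. Hence $X/U$ and $X'/U'$ have the same bottom germ. The converse is dual.

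Let $\Pi$ be the disjoint union of the sets of top and bottom germs, with linked germs identified. We call its elements \emph{points}. Write $\alpha(X)$ and $\omega(X)$ for the points given by the top and bottom germs of $X$. Every subobject $U\subseteq X$ has a point, namely $\alpha(U)$ if $U\ne0$ and $\omega(X/U)$ if $U\ne X$. This point does not change on passing to a nonzero subquotient $W/K$ with $K\subseteq U\subseteq W$.

\begin{lemma}\label{lem:finite}
Only finitely many subobjects of a uniserial object $X$ have a given point.
\end{lemma}

\begin{proof}
Let $U_1\supsetneq\dots\supsetneq U_n\ne0$ be subobjects with the same top germ. By Lemmas \ref{lem:compare} and \ref{lem:endo}(1),(2), there are noninjective epimorphisms $U_i\to U_{i+1}$. They extend to elements $f_i\in\rad\End X$, and $f_{n-1}\cdots f_1$ maps $U_1$ onto $U_n\neq0$. So (F) bounds $n$.
\end{proof}

\begin{proposition}\label{prop:marking}
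The category $\cA$ has a marking by a Kupisch datum. Any two markings differ by an isomorphism of data.
\end{proposition}

\begin{proof}
For a finite set $S\subseteq\Pi$, an \emph{$S$-object} is a uniserial object $X$ with $\alpha(X),\omega(X)\in S$. By Lemma \ref{lem:finite}, its subobjects with point in $S$ form a finite filtration. Call $X$ \emph{$S$-simple} if this filtration has just one factor. Let $\Gamma_S$ be the quiver with vertex set $S$ and one arrow $\alpha(X)\to\omega(X)$ for each isomorphism class of $S$-simple objects. The factors of the filtration of an $S$-object form a path in $\Gamma_S$.

If two $S$-objects have the same top germ, then one is a quotient of the other by a term of its filtration. So an $S$-object is determined by the source and length of its path. In particular, at most one arrow starts at each vertex. Dually, at most one arrow ends there. A connected $\Gamma_S$ is therefore an oriented line or an oriented cycle.

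The image $Z$ of a nonzero map $X\to Y$ of uniserial objects has $\alpha(Z)=\alpha(X)$ and $\omega(Z)=\omega(Y)$. Since $\cA$ is connected, every finite set of points is thus contained in some $S$ with $\Gamma_S$ connected. We consider only such $S$. If $S\subseteq S'$, each arrow of $\Gamma_S$ is subdivided into a path of $\Gamma_{S'}$ with no interior vertex in $S$.

If every $\Gamma_S$ is a line, the resulting linear orders are compatible. We take $L=\Pi$ with their union as its order, and put $L_S=S$.

Otherwise some $\Gamma_{S_0}$ is a cycle. Fix $o\in S_0$ and consider only $S\supseteq S_0$. Then each $\Gamma_S$ is a cycle, and we order $S$ by going around it from $o$. One turn of $\Gamma_S$ gives a closed path in $\Gamma_{S'}$ that meets $o$ only at its ends, hence exactly one turn. So these orders are compatible and define a linear order on $\Pi$. Take $L=\bZ\times\Pi$ with the lexicographic order and $T(n,x)=(n+1,x)$. Then $L_S=\bZ\times S$ is the vertex set of the universal cover of $\Gamma_S$.

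In both cases, the path of a uniserial object $X$ lifts to a path from some $a$ to some $b>a$ in $L_S$. The orbit of $(a,b)$ does not depend on $S$, and it determines $X$. Let $I$ be the set of these pairs. The subobjects of $X$ with point in $S$ correspond to the elements of $[a,b]\cap L_S$. Letting $S$ grow gives the marking property and (K1). Consecutive elements of $L_S$ form a pair in $I$, which gives (K2). If $c$ is not extremal, then by (K2) its point contains both a top germ and a bottom germ. These are linked, which gives (K3).

Conversely, suppose that $\cA$ is marked by a datum with ordered set $L'$. The top germs are the orbits of the nongreatest elements of $L'$, and the bottom germs are the orbits of the nonleast elements. By (K3), two germs are linked exactly when their orbits agree. So $\Pi$ is the set of orbits in $L'$. The arrows of $\Gamma_S$ are the orbits of those intervals of the datum whose ends are consecutive in the preimage of $S$. By (K2), for a cofinal family of sets $S$ every consecutive pair is such an interval. Hence the construction above returns the given datum and its marking.
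\end{proof}

Fix a marking. Since subobjects and quotients are determined by their isomorphism classes, morphisms behave as follows.
\begin{itemize}
\item[(M)] Given a nonzero morphism $X(a,b)\to X(c,d)$, we can translate $(a,b)$ so that $c\le a<d\le b$. The morphism then has as kernel the subobject at $d$, and for $x\in[a,d]$ it maps the subobject at $x$ onto the subobject at $x$.
\end{itemize}

\begin{remark}\label{rem:sharp}
Property (M) holds in any marked uniserial category. It shows that a noninvertible endomorphism of $X(a,b)$ maps the subobject at $x$ into the subobject at $Tx$, read as zero if $Tx\ge b$. So the existence of a marking implies (F).

Condition (F) is not automatic. For example, it fails for the uniserial category of finitely presented torsion modules over a valuation domain with value group $\mathbb Q$.
\end{remark}

\subsection{Projective covers}
A \emph{cover} $P_a$ at $\bar a$, for $a\in L^\circ$, is an inverse system of epimorphisms between objects $X_i=X(a,b_i)$, where the $b_i$ are cofinal in $\{b:(a,b)\in I\}$. Call $a$ \emph{unbounded} if $\cK$ is cyclic and $(a,b)\in I$ for all $b>a$. If $a$ is not unbounded, then each orbit has only finitely many representatives $c$ with $a\preceq c$.

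Covers exist. If $a$ is unbounded, take $b_i=T^ia$ for $i\geq1$, with any epimorphisms. Otherwise choose $(a,b_0)\in I$ such that $[a,b_0)$ contains every representative $c$ of $\bar a$ with $a\preceq c$. For each $b\ge b_0$ with $(a,b)\in I$, choose an epimorphism $p_b\colon X(a,b)\to X(a,b_0)$. For $b'\ge b$, Lemma \ref{lem:endo}(3) gives an epimorphism $f$ with $p_bf=p_{b'}$. It is unique, because $\Hom(X(a,b'),X(b_0,b))=0$ by (M). So these maps form an inverse system.

Choose a cover at each orbit and regard it as a pro-object. Thus
\[F_a(Y):=\Hom(P_a,Y)=\varinjlim\Hom(X_i,Y),\qquad \Hom(P_c,P_a)=\varprojlim F_c(X_i).\]
An element of $F_a(Y)$ has a well-defined image in $Y$. We call it \emph{surjective} if this image is $Y$.

\begin{lemma}\label{lem:lift}
The functors $F_a$ are exact. If $p\in F_a(Y)$ is surjective, then every $y\in F_c(Y)$ equals $pz$ for some $z\in\Hom(P_c,P_a)$.
\end{lemma}

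\begin{proof}
Left exactness is clear. Let $Y\to Z$ be an epimorphism and $X_i\to Z$ a morphism. Some uniserial summand $K$ of their pullback maps onto $X_i$. For large $j$ there is an epimorphism $X_j\to K$, so $X_j\to X_i$ factors through $K$ by Lemma \ref{lem:endo}(3). This proves exactness.

Represent $p$ by an epimorphism $X_i\to Y$, and lift $y$ to $F_c(X_i)$. The system $(F_c(X_j))_j$ has surjective maps. If $a$ is unbounded, it has a cofinal sequence. Otherwise it is eventually constant: the kernels of its maps are the groups $F_c(X(b_j,b_{j'}))$, and $[b_j,b_{j'})$ contains no representative of $\bar c$ when $j$ is large. In both cases the element lifts to the limit.
\end{proof}

\begin{proposition}\label{prop:morita}
The assignment $(\cK,\cP)\mapsto\cU(\cP)$ is a bijection from isomorphism classes of Kupisch data with a Nakayama category to equivalence classes of connected uniserial categories satisfying \textup{(F)}.
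\end{proposition}

\begin{proof}
Given $\cA$ with a marking and covers, put $\cP(\bar a,\bar b)=\Hom(P_b,P_a)$, with $xy=x\circ y$.

\emph{Axioms \textup{(N1)}, \textup{(N2)} and \textup{(N4)}.} Let $x\in\cP(\bar a,\bar b)$ be nonzero. By (M), there is a unique representative $b$ such that the image of $x$ in $X(a,b_i)$ is the subobject at $b$ whenever $b_i>b$, and is zero otherwise. We give $x$ type $(a,b)$. Lemma \ref{lem:lift} gives (N1), and (M) gives (N2). The sets $H(a,b)$ are subgroups, since they are defined by containment of images. The filtration in (N4) is finite unless $a$ is unbounded, and in that case (N4) is the formula for $\Hom(P_b,P_a)$ as a limit.

\emph{Axiom \textup{(N3)}.} Let $x,y$ both have type $(a,b)$. Choose $(a,d)\in I$ with $b<d\le Tb$, and a surjective $p\in F_a(X(a,d))$. Both $px$ and $py$ have as image the subobject $U$ at $b$. By Lemma \ref{lem:lift}, $py=pxv$ for some $v\in R_b$.

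Two epimorphisms from one uniserial object onto $U$ have the same kernel, so also $py=\phi px$ for an automorphism $\phi$ of $U$. Extend $\phi$ to $X(a,d)$ by Lemma \ref{lem:endo}(4), and write $\phi p=pu$ with $u\in R_a$. We conclude that $y-xv$ and $y-ux$ lie in $H(a,Tb)$.

Now let $y$ have type $(a,T^nb)$, and choose $w$ of type $(a,T^na)$. Applying the above to $wx$ and $y$ gives $y\in H(a,T^na)x+H(a,T^{n+1}b)$. By iteration and (N4), $H(a,b)=R_ax$. The same iteration on the right gives $H(a,b)=xR_b$.

\emph{The equivalence.} The $F_a$ combine to an exact functor $F\colon\cA\to\Mod\cP$. By Lemma \ref{lem:lift}, a surjective $p\in F_a(X(a,b))$ generates $FX(a,b)$, and so $FX(a,b)\cong E(a,b)$. As $F$ is exact and kills no nonzero object, it is faithful.

To see that $F$ is full, let $\phi\colon FX(a,b)\to FY$. Represent $p$ and $\phi(p)$ by $p_i\colon X_i\to X(a,b)$ and $g\colon X_i\to Y$. Then $Fg=\phi\circ Fp_i$, because both sides agree on the canonical generator of $FX_i$. By faithfulness, $g$ vanishes on $\ker p_i$. The induced map $X(a,b)\to Y$ is sent to $\phi$. Hence $\cA\simeq\cU(\cP)$.

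\emph{Uniqueness.} Given two covers at $\bar a$, Lemma \ref{lem:lift} applies equally to morphisms between them, and gives morphisms of type $(a,a)$ in both directions. Their composites are units, so the covers are isomorphic, compatibly with types. Together with Proposition \ref{prop:marking}, this shows that $(\cK,\cP)$ is an invariant of $\cA$.

Finally, let $\cA=\cU(\cP')$ as in Proposition \ref{prop:model}. The canonical surjections between the modules $E(a,b)$ form covers, and $F_a$ is evaluation at $\bar a$. By (N4), $\Hom(P_c,P_a)=\varprojlim_b E(a,b)(\bar c)=\cP'(\bar a,\bar c)$, compatibly with products and types. So we recover $\cP'$.
\end{proof}

\section{Description and classification by frames}\label{sec:frames}

It remains to classify the Nakayama categories $\cP$ on a datum $\cK$. By \eqref{eq:block}, for $a\le b$ we have
\begin{equation}\label{eq:G}
H(a,b)=\begin{cases}G_{r+1}(a,b)&\text{if $a,b$ lie in a common block},\\ G_r(a,b)&\text{otherwise}.\end{cases}
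\end{equation}

\subsection{Existence of frames}

\begin{definition}
A \emph{frame} is a family $e_{ab}\in H(a,b)$, for $a\le b$ in $L^\circ$, such that $e_{ab}$ has type $(a,b)$ whenever $a\preceq b$, and $e_{ab}e_{bd}=e_{ad}$. In the cyclic case we also require $e_{Ta,Tb}=e_{ab}$.
\end{definition}

Let $(Y,n)$ be either $(L^\circ,r)$, or $(C,r+1)$ for a block $C$. For $a\le b$ in $Y$, choose a $\preceq_n$-chain $a=a_0,\dots,a_l=b$ and put
\[B_n(a,b)=G_n(a_0,a_1)\otimes\dots\otimes G_n(a_{l-1},a_l),\]
with tensor products over the rings $R_{a_i}/J_{a_i}^n$. By Lemma \ref{lem:basic}(3), this bimodule is free of rank one on both sides, and multiplication identifies it with the bimodule of any refinement of the chain. These identifications are transitive, and any two chains have a common refinement. So $B_n(a,b)$ is independent of the chain. Concatenation gives associative isomorphisms $B_n(a,b)\otimes B_n(b,d)\cong B_n(a,d)$. Multiplication in $\cP$ gives multiplicative maps $\beta\colon B_n(a,b)\to G_n(a,b)$.

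The generators of the $B_n(a,b)$ form a category on $Y$ in which composition with any morphism is bijective. Fix $o\in Y$, and join each element of $Y$ to $o$ by a generator in the appropriate direction. This identifies each set of generators with the unit group of $R_o/J_o^n$, and composition with multiplication. Hence adjoining inverses yields a connected groupoid $\bG_n$ on $Y$, in which $\bG_n(a,b)$, for $a\le b$, is the set of generators of $B_n(a,b)$.

A \emph{section} of $\bG_n$ is a family $\epsilon_{ab}\in\bG_n(a,b)$ with $\epsilon_{ab}\epsilon_{bd}=\epsilon_{ad}$. The sections are exactly the families $\gamma_a^{-1}\gamma_b$ with $\gamma_a\in\bG_n(o,a)$.

\begin{lemma}\label{lem:frame}
Every Nakayama category has a frame.
\end{lemma}

\begin{proof}
In the linear case, apply $\beta$ to a section of $\bG_1$.

In the cyclic case, fix a fundamental domain $V$ and $o\in V$. Choose a section $\epsilon^C$ of $\bG_{r+1}$ on each block $C\subseteq V$, and translate these to the other blocks. Each $\epsilon^C$ reduces to a section of $\bG_r$ over $C$.

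Choose $\gamma_a\in\bG_r(o,a)$ for $a\in V$ so that $\gamma_a^{-1}\gamma_b$ is the reduction of $\epsilon^C_{ab}$ whenever $a,b\in C$. This is possible by choosing $\gamma$ at one element of each block and transporting it. The period $T$ acts on $\bG_r$. Pick $\tau\in\bG_r(o,To)$, and extend $\gamma$ to $L$ by $\gamma_{Ta}=\tau\,T(\gamma_a)$. Then $\epsilon_{ab}=\gamma_a^{-1}\gamma_b$ is a $T$-invariant section, and on each block it is the reduction of $\epsilon^C$.

Using \eqref{eq:G}, put $e_{ab}=\beta(\epsilon^C_{ab})$ if $a,b$ lie in a block $C$, and $e_{ab}=\beta(\epsilon_{ab})$ otherwise. These elements have the required types by (N2). Let $a\le b\le d$. If $a,d$ lie in a block, then so does $b$, and $e_{ab}e_{bd}=e_{ad}$ because $\epsilon^C$ is a section. Otherwise this equality can be checked in $G_r(a,d)$, where it holds because $\epsilon$ is a section.
\end{proof}

\subsection{The coefficient system of a frame}
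Fix a frame and put $Q_a=R_a/J_a^r$. Since $a\preceq_ra$, this is a chain ring of length $r$. Tensoring the elements of the frame along chains gives a section $\epsilon$ of $\bG_r$. Define isomorphisms $\theta_{ab}\colon Q_b\to Q_a$ by $\epsilon_{ab}q=\theta_{ab}(q)\epsilon_{ab}$ for $a\le b$, and $\theta_{ba}=\theta_{ab}^{-1}$. In the same way, $\bG_{r+1}$ gives isomorphisms $\Theta_{ab}\colon R_b\to R_a$ for $a,b$ in a common block, and these induce $\theta_{ab}$. Both families are transitive and $T$-invariant. Applying $\beta$, we find
\begin{equation}\label{eq:commute}
e_{ab}q=\theta_{ab}(q)e_{ab}\ \text{ in }G_r(a,b),\qquad e_{ab}u=\Theta_{ab}(u)e_{ab}\ \text{ within a block}.
\end{equation}

Fix $o\in L^\circ$. In the linear case, the coefficient system is the division algebra $R_o$.

In the cyclic case, $t_a=e_{a,Ta}$ generates $J_a$, and
\begin{equation}\label{eq:t}
t_ae_{ab}=e_{a,Tb}=e_{ab}t_b.
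\end{equation}
Applied to the steps of a chain, this gives $\theta_{ab}(t_b)=t_a$ and $\Theta_{ab}(t_b)=t_a$. Since $G_r(a,Ta)=J_a$, equation \eqref{eq:commute} also gives $t_aq=\theta_{a,Ta}(q)t_a$ in $J_a$. We therefore obtain a triple by putting
\[Q=Q_o,\qquad \sigma=\theta_{o,To},\qquad M=Qm\ \text{ with }\ mq=\sigma(q)m,\qquad \mu(m)=t_o.\]
For each block $C$, choose $c\in C$ and put
\[R_C=R_c,\qquad \pi_C\colon R_c\to Q_c\xrightarrow{\ \theta_{oc}\ }Q,\qquad \iota_C(\pi_C(u)m)=ut_c.\]
The ring $R_c$ has length $r+1$, so $\iota_C$ is a well-defined bijection onto $J_c$. It is right linear because $\theta_{oc}\theta_{c,Tc}=\theta_{o,Tc}=\sigma\theta_{oc}$. The same identity shows that the lift at $TC$, formed using $Tc$, is the twist of the lift at $C$. Changing $o$ or $c$ changes these data by the isomorphisms $\theta$ or $\Theta$. We have thus defined a coefficient system $\fc(\cP)$.

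\begin{lemma}\label{lem:independent}
Up to isomorphism, $\fc(\cP)$ does not depend on the frame.
\end{lemma}

\begin{proof}
Only the cyclic case needs proof. Denote the data of a second frame by primes. Since $\bG_r$ is connected, there are units $g_a\in Q_a$, for $a\in L$, with $g_o=1$ and $\epsilon'_{ab}=g_a\epsilon_{ab}g_b^{-1}$. They need not be periodic. Put $h_a=g_{Ta}^{-1}g_a$ and $h=h_o$. Both sections are $T$-invariant, so $\theta_{ab}(h_b)=h_a$. Moreover,
\[\theta'_{ob}(q)=\theta_{ob}(g_b^{-1}qg_b),\qquad t'_a=g_a\,t_ah_a\,g_a^{-1}.\]
In particular, $\sigma'(q)=\sigma(hqh^{-1})$ and $t'_o=t_oh$. So the identity of $Q$ and the map $m'\mapsto mh$ form an isomorphism of triples.

For a block with base point $c$, lift $g_c$ to a unit $g\in R_c$ and put $\psi(u)=g^{-1}ug$. Then $\pi_C\psi=\pi'_C$ and $\psi\iota'_C(m')=t_ch_c=\iota_C(mh)$. So $\psi$ is the required isomorphism of lifts.
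\end{proof}

\begin{proposition}\label{prop:coefficients}
For every fundamental domain $V$, every Nakayama category $\cP$ and every coefficient system $\fc$, we have
\[\cP\cong\cP(\cK,\fc(\cP),V)\qquad\text{and}\qquad \fc(\cP(\cK,\fc,V))\cong\fc.\]
\end{proposition}

\begin{proof}
In the linear case, the first isomorphism is given by $q\mapsto\theta_{ao}(q)e_{ab}$, and the second is clear. Let $\cK$ be cyclic, and take $o\in V$. Define $\Phi\colon\hP\to\cP$ on $\hP(a,b)$ by
\[u\mapsto\Theta_{ac}(u)e_{ab},\qquad q\mapsto\theta_{ao}(q)e_{ab},\qquad qm\mapsto\theta_{ao}(q)e_{a,Tb}\]
in the three cases of \S\ref{sub:construction}. These maps are well defined by \eqref{eq:G}.

Products within $R_C$ are preserved, by \eqref{eq:commute}. For the other products, let $a,b\in V$ with $a\le T^nb$, and consider the map
\[M^{\otimes n}\to G_r(a,T^nb),\qquad qm^{\otimes n}\mapsto\theta_{ao}(q)e_{a,T^nb}.\]
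By \eqref{eq:commute} and the identity $\theta_{a,T^no}=\theta_{ao}\sigma^n$, these maps turn tensor products into products. They are compatible with $\pi_C$ because $\Theta$ induces $\theta$, and with $\mu$ and $\iota_C$ by \eqref{eq:t}. Hence $\Phi$ is a functor.

By (N3), $\Phi$ is full. By \eqref{eq:t}, it sends an element of type $(a,b')$ to a unit multiple of $e_{ab'}$, which vanishes exactly when $a\not\preceq b'$. So $\Phi$ induces the first isomorphism.

For the second, define a frame of $\cP(\cK,\fc,V)$ as follows. Let $a,b\in V$ with $a\le T^nb$. If $n=0$, take $e_{ab}=1$. If $n\geq1$, let $e_{a,T^nb}$ be the image of $m^{\otimes n}$ under the maps used to define the product. Extend periodically.

For this frame, $Q_a=Q$ for $a\in V$, and $R_c=R_C$ for $c\in C\subseteq V$. The map $\theta$ is the identity for a step of a chain inside $V$, and it is $\sigma$ for a step from $V$ to $TV$. A chain from $o$ to $To$ crosses from $V$ to $TV$ once, so $\theta_{o,To}=\sigma$. Finally, $t_o$ has class $\mu(m)$ in $Q$, and $t_c=\iota_C(m)$. We thus recover the triple and the lifts at the blocks in $V$. These determine the other lifts.
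\end{proof}

\subsection{Classification}

\begin{theorem}\label{thm:classification}
The assignment $(\cK,\fc)\mapsto\cU(\cK,\fc)$ is a bijection from isomorphism classes of Kupisch data with a coefficient system to equivalence classes of connected uniserial abelian categories satisfying \textup{(F)}.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:frame} and \ref{lem:independent}, the assignment $(\cK,\cP)\mapsto(\cK,\fc(\cP))$ is well defined on isomorphism classes. Proposition \ref{prop:coefficients} shows that it is surjective. It also shows that it is injective, since an isomorphism of data carries a fundamental domain to a fundamental domain. Now apply Proposition \ref{prop:morita}.
\end{proof}

Write $D=Q/J$ in the cyclic case. The module $\Hom(E(a,b),E(c,d))$ embeds in $E(c,d)(\bar a)$, which has a finite filtration with factors isomorphic to $D$ as $k$-modules. So, over a field, $\cU(\cK,\fc)$ is Hom-finite exactly when $\dim_kD<\infty$.

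\begin{corollary}\label{cor:perfect}
Let $k$ be a perfect field. The connected Hom-finite uniserial categories correspond bijectively, up to equivalence, to the isomorphism classes of
\begin{enumerate}
\item pairs $(\cK,D)$ with $\cK$ linear, and
\item tuples $(\cK,D,[\sigma])$ with $\cK$ cyclic and $[\sigma]\in\operatorname{Out}_k(D)$,
\end{enumerate}
where $D$ is a finite dimensional division algebra.
\end{corollary}

\begin{proof}
The algebra $D$ is separable. Hence $D$-bimodules are semisimple, and homomorphisms from $D$ lift along surjections with square-zero kernel \cite[Chapters 10 and 11]{Pierce}.

Given a triple, lift $D$ successively to a subalgebra of $Q$, and split $M\to M/JM$ as a map of $D$-bimodules. This gives a basis $m$ with $md=\sigma(d)m$ for an automorphism $\sigma$ of $D$. With $t=\mu(m)$, we have $td=\sigma(d)t$ and $mt=tm$. Writing $\Lambda=D[[t;\sigma]]$, we obtain
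\[Q=\Lambda/t^r\Lambda,\qquad M=t\Lambda/t^{r+1}\Lambda,\]
with the obvious map $\mu$. So the triple is determined by the bimodule $M/JM$, that is, by $(D,[\sigma])$. Every such pair occurs.

For a lift $(R,\pi,\iota)$, the kernel of $\pi$ has square zero, so $D\to Q$ lifts to $R$. Then $\iota(m)d=\sigma(d)\iota(m)$. This identifies the lift with $\Lambda/t^{r+1}\Lambda$ and its obvious maps. Thus a triple of finite length has exactly one lift up to isomorphism, and Theorem \ref{thm:classification} applies.
\end{proof}

\begin{corollary}\label{cor:hereditary}
The category $\cU(\cK,\fc)$ is hereditary if and only if $I$ contains all pairs $a<b$. Hence the connected hereditary uniserial categories satisfying \textup{(F)} are classified by a linear order with at least two elements and a division algebra, or by a periodic order $(L,T)$ and a complete discrete valuation ring.
\end{corollary}

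\begin{proof}
Assume heredity, and let $(a,b),(c,d)\in I$ with $a<c<b<d$. Put $X=E(c,d)$, $Y=E(a,b)$ and $U=E(c,b)$, so that $U=X/K\subseteq Y$. The map $\Ext^1(Y/U,X)\to\Ext^1(Y/U,U)$ is onto. So there is $Z\supseteq X$ with $Z/K=Y$, compatibly with $X/K=U$.

Some uniserial summand $Z'$ of $Z$ maps onto $Y$. Then $Z'\cap X$ maps onto $U$, and so equals $X$. Thus $K\subseteq Z'$ and $Z=Z'$. As $Z$ is uniserial with subobject $E(c,d)$ and quotient $E(a,c)$, the marking gives $(a,d)\in I$. So $I$ is closed under unions of overlapping intervals. By (K2) and (K3), it contains all pairs.

Conversely, suppose that $I$ contains all pairs. By (N2), products of nonzero morphisms of $\cP$ are nonzero. Hence each $E(a,b)$ has projective dimension at most one in $\Mod\cP$. It therefore suffices to show that $\cU(\cP)$ is closed under extensions.

By Lemma \ref{lem:fp}, an extension is a finite sum of modules $E(a,b)$ and $\cP(\bar a,-)$. If $L$ has a greatest element $z$, then $\cP(\bar a,-)=E(a,z)$. If it has none, then every element of an object of $\cU(\cP)$ is killed by some nonzero morphism. The same is then true in an extension, so no summand $\cP(\bar a,-)$ occurs.
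\end{proof}

\begin{remark}
The categories of Theorem \ref{thm:vR} are the hereditary ones with coefficients $k$ or $k[[t]]$ for which $L$ is locally discrete and has both extremal elements or neither. Corollary \ref{cor:hereditary} also allows dense orders, for which there are no simple objects at all.
\end{remark}

\begin{corollary}\label{cor:embedding}
Over a perfect field, every Hom-finite uniserial category is a full subcategory, closed under subobjects and quotients, of a Hom-finite hereditary uniserial category.
\end{corollary}

\begin{proof}
We may assume that the category is connected. Enlarge $I$ to the set of all pairs, keeping $D$, and keeping $\sigma$ and $V$ in the cyclic case. By the proof of Corollary \ref{cor:perfect}, the original Nakayama category is a quotient of the new one. The modules $E(a,b)$ with $(a,b)\in I$ are the same over both, which gives the full embedding. A uniserial subobject or quotient of a finite direct sum is a subobject or quotient of one summand. So the closure properties follow from (K1).
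\end{proof}

\begin{example}\label{ex:imperfect}
Let $k$ be imperfect of characteristic $p$. Choose $\lambda\in k\setminus k^p$ and put $K=k[x]/(x^p-\lambda)$. Take $L=\bZ$, $Ta=a+2$ and $I=\{(a,b):0<b-a\le3\}$. The depth is $1$, and the blocks are the singletons. The triple $(K,K,0)$ has the two lifts
\[R_0=K[t]/(t^2),\qquad R_1=k[x]/\bigl((x^p-\lambda)^2\bigr).\]
They are not isomorphic as $k$-algebras. Indeed, $\lambda$ has a $p$-th root in $R_0$. A root in $R_1$ would have the form $x+\nu$ with $\nu^2=0$, but $(x+\nu)^p=x^p\ne\lambda$.

Place $R_0$ at the even blocks and $R_1$ at the odd blocks. We obtain a connected Hom-finite uniserial category with $\End E(0,3)=R_0$ and $\End E(1,4)=R_1$. (It is the module category of a self-injective Nakayama algebra; see \cite{SY} for such socle deformations.) In a connected hereditary uniserial category satisfying (F), all endomorphism rings of length two of uniserial objects are isomorphic to $Q/J^2$. So this category is not a full subcategory of any such category. In particular, Corollaries \ref{cor:perfect} and \ref{cor:embedding} fail over every imperfect field, and the lifts in Theorem \ref{thm:main} cannot be omitted.
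\end{example}

\end{document}
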